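\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[a4paper,margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bchi}{\overline\chi}
\newcommand{\tZ}{\widetilde Z}
\DeclareMathOperator{\ch}{ch}

\title{The irregularity of regular surfaces of Kodaira dimension zero\\ over imperfect fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all pairs $(h^1(\cO_X),h^2(\cO_X))$ that occur for regular projective surfaces $X$ of Kodaira dimension zero over fields of characteristic $p>0$. For $p\ge5$ the list is that of Bombieri and Mumford, so that
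\[
\chi(\cO_X)\ge0\qquad\text{and}\qquad h^1(\cO_X)\le2 .
\]
In characteristics two and three the list is infinite. The negative values of $\chi(\cO_X)$ are exactly $-2\cdot3^m$ for $p=3$, and exactly $-2^m$, $-3\cdot2^m$, $-5\cdot2^m$ for $p=2$, where $m\ge0$. We also prove optimal lower bounds for $\chi(\cO_X)$ in terms of the geometric multiplicity of $X$.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $X$ be a regular projective surface over a field $k$, with $H^0(X,\cO_X)=k$ and $K_X\equiv0$. A classification of such surfaces starts with two questions:
\begin{itemize}
\item (Nonnegativity) Is $\chi(\cO_X)\ge0$?
\item (Geography) Which pairs $(h^1(\cO_X),h^2(\cO_X))$ occur?
\end{itemize}

Over an algebraically closed field, Bombieri and Mumford \cite{BM} showed that the pairs are $(0,0)$, $(0,1)$, $(1,0)$, $(2,1)$, together with $(1,1)$ in characteristic two. Their argument identifies $c_2$ with the $\ell$-adic Euler characteristic, which requires smoothness.

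Over an imperfect field a regular surface can be geometrically non-normal or non-reduced. Such surfaces appear as generic fibers of Iitaka fibrations and Albanese morphisms. Tanaka established the minimal model program and abundance for them \cite{Tan18,Tan20}. Thus a regular surface of Kodaira dimension zero has a regular model with $K\equiv0$, and this model has the same numbers $h^i(\cO)$. Wang and Zhang \cite{WZ} proved that it is geometrically integral if $p\ge7$, and gave a counterexample for $p=5$. Chen, Wang and Zhang \cite{CWZ} bounded the order of its canonical class.

The irregularity has been studied mainly for del Pezzo surfaces. After the examples of Schr\"oer \cite{Sch07} and Maddock \cite{Mad}, Tanaka \cite{Tan26} showed that it is unbounded for $p=2,3$ and found the possible ratios $\chi(\cO)/K^2$ of irregular ones. To our knowledge, the two questions above have remained open. We answer them in every characteristic.

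\begin{theorem}[Propositions \ref{p:five}, \ref{p:three}, \ref{p:two} and \ref{p:exist}]\label{t:main}
Let $X$ be a regular projective surface over a field $k$ of characteristic $p>0$, with $H^0(X,\cO_X)=k$ and $K_X\equiv0$.
\begin{itemize}
\item[\rm(A)] If $p\ge5$, then $\chi(\cO_X)\ge0$.
\item[\rm(B)] If $p=3$ and $\chi(\cO_X)<0$, then $\chi(\cO_X)=-2\cdot3^m$ for some $m\ge0$.
\item[\rm(C)] If $p=2$ and $\chi(\cO_X)<0$, then $\chi(\cO_X)\in\{-2^m,\,-3\cdot2^m,\,-5\cdot2^m\}$ for some $m\ge0$.
\end{itemize}
Every value in {\rm(B)} and {\rm(C)} occurs over a suitable field, both with $\omega_X\simeq\cO_X$ and with $\omega_X\not\simeq\cO_X$.
\end{theorem}

\begin{corollary}\label{c:table}
The pairs $(h^1(\cO_X),h^2(\cO_X))$ of regular projective surfaces of Kodaira dimension zero with $h^0(\cO_X)=1$, over fields of characteristic $p$, are exactly the following:
\begin{itemize}
\item $(0,0)$, $(0,1)$, $(1,0)$, $(2,1)$ for every $p$, and $(1,1)$ for $p=2$;
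\item $(n+1,0)$ and $(n+2,1)$, where $n=2\cdot3^m$ if $p=3$ and $n\in\{2^m,3\cdot2^m,5\cdot2^m\}$ if $p=2$, with $m\ge0$.
\end{itemize}
\end{corollary}

Cases (B) and (C) rest on a sharp inequality. Let $e(X)$ be the length of the local ring of $X_{\bar k}$ at its generic point.

\begin{theorem}[Propositions \ref{p:three} and \ref{p:two}; Examples \ref{ex:two} and \ref{ex:three}]\label{t:bound}
For $X$ as in Theorem \ref{t:main},
\[
\chi(\cO_X)\ge-\tfrac23\,e(X)\quad\text{if }p=3,\qquad
\chi(\cO_X)\ge-\tfrac54\,e(X)\quad\text{if }p=2 .
\]
Both bounds are attained.
\end{theorem}

If $[k:k^p]\le p$, then $e(X)=1$ by a theorem of MacLane (see \cite{Sch10}). This covers generic fibers of threefolds fibered over curves over a perfect field.

\begin{corollary}[Theorems \ref{t:main} and \ref{t:bound}; Example \ref{ex:curve}]
Assume moreover that $[k:k^p]\le p$. Then $\chi(\cO_X)\ge0$, unless $p=2$ and $\chi(\cO_X)=-1$. The exception occurs over $\overline{\mathbb F}_2(t)$.
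\end{corollary}

\subsection*{The twisted $\alpha_p$-cover}
In \cite[\S6]{CWZ}, a $\mu_p$-torsor is made regular by multiplying its equation by a transcendental $t$. We use the additive analogue $z^p=f+t$, attached to a class in $H^1(X,\cO_X)$ killed by Frobenius. This cover multiplies $\chi(\cO_X)$ by $p$. If $\chi(\cO_X)<0$, the cover again has nonzero $H^1$, and for our surfaces the construction can be repeated indefinitely. So finitely many examples suffice for the existence part of Theorem \ref{t:main}.

\subsection*{Strategy of the proof}
We adjoin the $p$-th root of one constant at a time. Let $Z$ be the normalization of the resulting base change, and $\tZ$ its minimal resolution. Either $\tZ$ is again $K$-trivial, and we continue with it, or the minimal model program produces a Mori fiber space $g$:
\begin{equation}\label{e:diagram}
\begin{tikzcd}[row sep=small]
& & \tZ \ar[ld,"\mu"'] \ar[r,"\epsilon"] \ar[rd,"f"'] & T \ar[d,"g"]\\
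X & Z \ar[l,"\pi"'] & & B .
\end{tikzcd}
\end{equation}

In Case (A), the assumption $\chi(\cO_X)<0$ forces the divisor class of the foliation defining $\pi$ to move. We then follow the method of \cite{WZ}, which exploits the fact that $pD$ is Cartier for every divisor $D$ on $Z$. It gives $p=5$ and a chain of two exceptional curves with self-intersections $-3$ and $-2$. For geometrically non-reduced $X$, this chain was found in \cite[Theorem 1.3]{WZ}. We determine the rest of $\tZ$ and show that the foliation is nonsingular on an orbifold model. A Chern class computation then gives $\chi(\cO_X)=0$.

In Cases (B) and (C), we compare $\chi(\cO_X)$ with $\chi(\cO_T)$ and $K_T^2$. For $p=3$ we use the binary cubic form of a triple cover \cite{Mir}. For $p=2$ we use an inseparable version of the canonical resolution of a double cover \cite{Hor}.

\section{Preliminary}
\subsection{Notation and conventions}
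\begin{itemize}
\item Curves and surfaces are integral and projective. We put $k_S=H^0(S,\cO_S)$. Dimensions, degrees and intersection numbers on $S$ are taken over $k_S$ unless stated otherwise.
\item In Sections 2--5, the ground field is the separable closure of a finitely generated field. This is no restriction: $X$ descends to a finitely generated field, and separable extensions preserve regularity. Finite extensions of the ground field are then purely inseparable, and are fields of the same kind.
\item For a normal curve or surface $S$, the geometric multiplicity $e(S)$ is taken over $k_S$. For every sufficiently large finite extension $k'/k_S$,
\begin{equation}\label{e:mult}
e(S)=[k':k_S]\,/\,[K(S)k':K(S)] .
\end{equation}
It is a birational invariant, equal to $p^{\epsilon}$ for the thickening exponent $\epsilon$ of \cite{Tan21}. We put $\bchi(S)=\chi(\cO_S)/e(S)$.
\item $\Omega_U$ is the sheaf of differentials over $\mathbb F_p$, and $T_U$ is its dual. Both are locally free of finite rank if $U$ is regular.
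\end{itemize}
We use freely the resolution of surfaces, the factorization of birational morphisms of regular surfaces into point blow-ups, and the minimal model program \cite{Lip,Tan18}.

\subsection{Noether's formula and foliations}
For a regular surface $S$, put
\[
N(S)=K_S^2+c_2(\Omega_S)=\tfrac32K_S^2-\ch_2(\Omega_S).
\]

\begin{lemma}\label{l:noether}
We have $12\chi(\cO_S)=N(S)$ and $12\bchi(S)\in\ZZ$. In particular, $4\bchi(S)\in\ZZ$ if $p=2$, and $3\bchi(S)\in\ZZ$ if $p=3$.
\end{lemma}
\begin{proof}
Embed $S$ in a projective space. The conormal sequence of absolute differentials is short exact, since $S$ is regular. So the virtual cotangent bundle of $S/k_S$ differs from $\Omega_S$ by a trivial bundle. The first formula is then Riemann--Roch for local complete intersections \cite[Corollary 18.3.1]{Ful}. The Chern numbers of $\Omega_S$ are $e(S)$ times those of its pullback to $(S_{\bar k})_{\rm red}$, which are integers. Finally, $\bchi(S)\in\ZZ[1/p]$.
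\end{proof}

\begin{lemma}\label{l:orb}
Let $p$ be odd, and let $\mathcal S$ be a regular two-dimensional Deligne--Mumford stack over $k$ with projective coarse space. Assume that it has a single stacky point $x$, whose stabilizer $\{\pm1\}$ acts trivially on $\kappa(x)$ and by scalars on $\mathfrak m_x/\mathfrak m_x^2$. If $S$ is the minimal resolution of the coarse space, then over $k$
\[
12\chi(\cO_S)=N(\mathcal S)+\tfrac32[\kappa(x):k].
\]
\end{lemma}
\begin{proof}
The blow-up $\mathcal S'$ of $\mathcal S$ at $x$ has coarse space $S$. Its exceptional curve $\Gamma$ is a $\ZZ/2$-gerbe over $\PP^1_{\kappa(x)}$. The pullbacks of $\Omega_{\mathcal S}$ and $\Omega_S$ are subsheaves of $\Omega_{\mathcal S'}$, with quotients $\cO_\Gamma(-2)$ and $\cO_\Gamma(1)$ respectively. Hence they have the same $c_1$, and $\ch_2(\Omega_S)=\ch_2(\Omega_{\mathcal S})-\frac32[\kappa(x):k]$. Apply Lemma \ref{l:noether}.
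\end{proof}

Let $\pi\colon U\to V$ be a finite purely inseparable morphism of degree $p$ between normal varieties. It is the quotient by the saturated rank-one foliation $T_{U/V}\subset T_U$. Write $T_{U/V}\simeq\cO_U(-C)$.

\begin{lemma}[{\cite[Proposition 2.4, Corollary 3.4]{Eke}; see also \cite[\S2.3]{WZ}}]\label{l:fol}
We have $K_U+(p-1)C\sim\pi^*K_V$. If $U$ is regular, then $V$ is regular if and only if $T_{U/V}$ is a subbundle of $T_U$. In that case $\cO_U=\cO_V[u]$ locally, and there is an exact sequence
\begin{equation}\label{e:ek}
0\to\cO_U(pC)\to\pi^*\Omega_V\to\Omega_U\to\cO_U(C)\to0 .
\end{equation}
\end{lemma}

These statements are \'etale local, so they apply to Deligne--Mumford stacks. By \eqref{e:ek}, $\ch_2(\pi^*\Omega_V)=\ch_2(\Omega_U)+\frac12(p^2-1)C^2$. For regular proper $U$ and $V$ of dimension two, this gives, over a common ground field,
\begin{equation}\label{e:chern}
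p\,N(V)=N(U)+3(p-1)K_U\cdot C+(p-1)(p-2)C^2 .
\end{equation}

\subsection{Elementary extensions}
Let $S$ be a regular curve or surface, and let $a\in k_S^{1/p}\setminus k_S$. We call the normalization $\pi\colon Z\to S$ of $S$ in $K(S)(a)$ an \emph{elementary extension}. It has degree $p$, and \eqref{e:mult} gives
\begin{equation}\label{e:norm}
[k_Z:k_S]\,e(Z)=p\,e(S).
\end{equation}
Write $T_{Z/S}\simeq\cO_Z(-C)$. The differential $da$ is a nonzero section of $\cO_Z(C)$, so we may take $C$ effective.

Let $\nu(S)$ be the least degree of a finite extension $k'/k_S$ such that $K(S)k'$ is the function field of a smooth projective $k'$-variety. It exists by resolution over $\bar k$, and it is a birational invariant. If $\nu(S)>1$, choose $a$ in such a minimal $k'$. Then $k_S\subsetneq k_Z\subset k'$, and so $\nu(Z)<\nu(S)$. Our inductions will be on $\nu$. They start from the following fact:
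\begin{equation}\label{e:base}
\text{if $S$ is a regular surface with $K_S\equiv0$ and $\nu(S)=1$, then }\chi(\cO_S)\ge0 .
\end{equation}
Indeed, by \cite{Tan20} such an $S$ is birational to a smooth surface of Kodaira dimension zero, and \cite{BM} applies.

\begin{lemma}\label{l:elem}
Let $\pi\colon Z\to S$ be an elementary extension of a regular surface.
\begin{itemize}
\item[\rm(1)] If $C=0$, then $Z=S\otimes_{k_S}k_S(a)$.
\item[\rm(2)] For every Weil divisor $D$ on $Z$, the divisor $pD$ is Cartier. If $p$ is odd and $K_S\equiv0$, then $pD^2$ is an even integer.
\item[\rm(3)] If $H^1(Z,\cO_Z)=0$ and $h^1(\cO_S)\ge2$, then $h^0(Z,C)\ge2$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) In codimension one, $da$ generates $\Omega_{Z/S}$, so $\cO_Z=\cO_S[a]$ there. Thus the Cohen--Macaulay surface $S\otimes k_S(a)$ is regular in codimension one, hence normal.

(2) The Frobenius of $Z$ factors through $\pi$, so $pD=\pi^*D_0$ for a divisor $D_0$ on $S$. Hence $pD$ is Cartier and $pD^2\in\ZZ$. If $K_S\equiv0$, then $D_0^2$ is even by Riemann--Roch, and $pD^2$ is $D_0^2$ times an integral power of $p$.

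(3) The differential embeds $\pi_*\cO_Z/\cO_S$ in $\pi_*\cO_Z(C)$. The sections of the first sheaf form a $k_S$-space of dimension $[k_Z:k_S]-1+h^1(\cO_S)$, which exceeds $[k_Z:k_S]$.
\end{proof}

\subsection{Del Pezzo surfaces and conic bundles}
\begin{theorem}[Tanaka]\label{t:dp}
Let $T$ be a regular surface with $-K_T$ ample.
\begin{itemize}
\item[\rm(1)] If $e(T)=1$, then $K_T^2\le9$. If $p=3$, then $K_T^2\le\max\{9,3e(T)\}$ \cite[Theorem 1.8]{Tan24}.
\item[\rm(2)] If $-K_T\equiv rA$ with $A$ Cartier and $r$ a positive integer, then $r\le3$ \cite[Theorem 1.3]{Tan26}.
\item[\rm(3)] If $p$ is odd and $H^1(T,\cO_T)\ne0$, then $p=3$ and $\chi(\cO_T)=-K_T^2/3$, and some $\alpha_{\omega_T}$-torsor over $T$ is a projective plane over its field of constants \cite[Theorem 1.4]{Tan26}.
\end{itemize}
\end{theorem}
In (3), the canonical class of the torsor is the pullback of $3K_T$. So $-K_T$ pulls back to $\cO_{\PP^2}(1)$, whence $K_T^2=e(T)$ and $\bchi(T)=-\frac13$.

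\begin{lemma}\label{l:conic}
Let $g\colon T\to B$ be a Mori fiber space from a regular surface to a curve. Then $K_T^2=8\chi(\cO_T)+K_{T/B}^2$. If the generic fiber is smooth, then $K_{T/B}^2\le0$. Otherwise $p=2$, and $K_{T/B}^2$ is the degree of a subsheaf of $\Omega_B$.
\end{lemma}
\begin{proof}
All fibers are plane conics \cite[Proposition 2.18]{BT}. Hence $\chi(\cO_T)=\chi(\cO_B)$, which gives the first formula. Moreover, $T$ is cut out in the bundle of lines of a rank-three bundle $\mathscr V$ by a quadratic form $Q\colon\mathscr V\to\mathscr L$ that is nonzero on every fiber. Let $\xi$ be the tautological class, so that $\xi^3=-\deg\mathscr V$. Adjunction gives
\[
K_{T/B}^2=(-\xi+\mathscr L-\det\mathscr V)^2(2\xi+\mathscr L)=2\deg\mathscr V-3\deg\mathscr L .
\]
If the generic fiber is smooth, the half-discriminant is a nonzero section of $\mathscr L^3\otimes(\det\mathscr V)^{-2}$, so this number is at most $0$.

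Otherwise $p=2$ and $Q=\sum a_ix_i^2$ locally \cite[Theorem 9.10]{Tan21}. So $Q$ is a surjection $F^*\mathscr V\to\mathscr L$, where $F$ is Frobenius. Let $\mathscr K$ be its kernel. The canonical connection on $F^*\mathscr V$ induces the linear map
\[
\mathscr K\to\mathscr L\otimes\Omega_B,\qquad(u_i)\mapsto\textstyle\sum u_i\,da_i .
\]
Suppose that a nonzero $(u_i)$ lies in its kernel over $K(B)$. Then $Q$ and $dQ=\sum x_i^2\,da_i$ both vanish at the point $(\sqrt{u_0}:\sqrt{u_1}:\sqrt{u_2})$, contradicting the regularity of the generic fiber. Hence $\mathscr K\otimes\mathscr L^{-1}$ embeds in $\Omega_B$. Its degree is $2\deg\mathscr V-3\deg\mathscr L$.
\end{proof}

\section{Reduction to Mori fiber spaces in odd characteristic}\label{s:odd}
In this section $p$ is odd, and $X$ is a regular surface with $k_X=k$, $K_X\equiv0$ and $\chi(\cO_X)<0$. Thus $h^1(\cO_X)\ge2$.

\begin{construction}\label{con:odd}
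By \eqref{e:base}, there is an elementary extension $\pi\colon Z\to X$ with $\nu(Z)<\nu(X)$. Put $\ell=k_Z$, and take $C$ general in its linear system. Let $\mu\colon\tZ\to Z$ be the minimal resolution, with exceptional curves $E_i$. Write
\[
\mu^*K_Z=K_{\tZ}+\sum b_iE_i,\qquad\mu^*C=\widetilde C+\sum c_iE_i ,
\]
where $\widetilde C$ is the strict transform. Then $b_i\ge0$ and $c_i\in\frac1p\ZZ_{\ge0}$. Since $K_Z+(p-1)C\sim\pi^*K_X$ is Cartier,
\begin{equation}\label{e:delta}
K_{\tZ}+\Delta\equiv0,\qquad\Delta=(p-1)\widetilde C+\sum m_iE_i,\qquad m_i=b_i+(p-1)c_i\in\ZZ_{\ge0}.
\end{equation}

Suppose that $\Delta=0$. Then $Z=X\otimes k(a)$ is Gorenstein and $\mu$ is crepant, so $Z$ has rational singularities. Therefore $\tZ$ is $K$-trivial with the same $\chi(\cO)$ and $e$ as $X$, and we replace $X$ by $\tZ$. As $\nu$ decreases, we eventually reach $\Delta\ne0$.

Then $K_{\tZ}$ is not pseudo-effective, and we obtain the diagram \eqref{e:diagram}. The Leray spectral sequence gives
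\begin{equation}\label{e:leray}
H^1(Z,\cO_Z)\hookrightarrow H^1(T,\cO_T),\qquad\chi(\cO_Z)\ge\chi(\cO_T).
\end{equation}
We distinguish three cases:
\begin{itemize}
\item[(a)] $\dim B=0$;
\item[(b)] $\dim B=1$, and $b_i=0$ for every horizontal $E_i$;
\item[(c)] $\dim B=1$, and $b_i>0$ for some horizontal $E_i$.
\end{itemize}
\end{construction}

\begin{lemma}\label{l:ab}
In cases {\rm(a)} and {\rm(b)}, $K_Z^2\le K_T^2$.
\end{lemma}
\begin{proof}
Put $V=\sum b_iE_i$ and $H=-\epsilon^*K_T$. Then $-\mu^*K_Z=H-R-V$ with $R$ exceptional for $\epsilon$.

In case (a), $H$ is nef and big, and $-\mu^*K_Z\equiv(p-1)\mu^*C$. Hence $0\le-\mu^*K_Z\cdot H\le H^2$, and the Hodge index theorem gives the claim.

In case (b), $R+V$ is vertical and $H\cdot V\ge0$. So $K_Z^2=H^2-2H\cdot V+(R+V)^2\le H^2$.
\end{proof}

Put $w_i=-E_i^2$. Adjunction and $\mu^*K_Z\cdot E_i=0$ give
\begin{equation}\label{e:b}
(1-b_i)w_i=-\deg_\ell\omega_{E_i}-\sum_{j\ne i}b_j\,E_j\cdot E_i .
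\end{equation}
When $\dim B=1$, let $n_i\ge0$ be the degree of $E_i$ over $B$.

\begin{lemma}\label{l:c}
In case {\rm(c)} the following hold.
\begin{itemize}
\item[\rm(1)] $B\simeq\PP^1_\ell$. In particular, $\chi(\cO_{\tZ})=1$ and $e(Z)=1$.
\item[\rm(2)] $\widetilde C=f^*\mathfrak m+C_0$, with $\mathfrak m>0$ and $C_0\ge0$ vertical. Moreover, $\sum n_im_i=2$.
\item[\rm(3)] Let $\Phi$ be the fiber of $f$ over a general rational point, and write $\mu^*\mu_*\Phi=\Phi+\sum\alpha_iE_i$. Then $\alpha_i\in\frac1p\ZZ$ for all $i$, and every horizontal $E_i$ satisfies $c_i\ge\alpha_i\ge m_i/p>0$.
\end{itemize}
\end{lemma}
\begin{proof}
The divisor $\Delta$ has degree $2$ on the generic fiber and contains a horizontal exceptional curve $E$. Since $p-1\ge2$, the divisor $\widetilde C$ is vertical and $\sum n_im_i=2$. The normalization $E^\nu$ has degree at most $2<p$ over $B$, so the trace shows that $H^1(B,\cO_B)\to H^1(E^\nu,\cO_{E^\nu})$ is injective. The composite
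\[
H^1(Z,\cO_Z)\hookrightarrow H^1(\tZ,\cO_{\tZ})=H^1(B,\cO_B)\hookrightarrow H^1(E^\nu,\cO_{E^\nu})
\]
vanishes because $\mu(E)$ is a point. Hence $H^1(Z,\cO_Z)=0$, and $h^0(Z,C)\ge2$ by Lemma \ref{l:elem}(3).

A general member of the movable system induced by $|C|$ on $\tZ$ contains no $E_i$. So it is part of $\widetilde C$, hence vertical, and the system is pulled back from $B$. This proves (2), with $f^*\mathfrak m$ containing no $E_i$.

Let $y\in B$ be a closed point whose fiber contains no $E_i$. Since $f^*y\cdot E_i=n_i\deg y$, we have
\[
\mu^*\mu_*f^*y=f^*y+(\deg y)\sum\alpha_iE_i
\]
with $\alpha_i\ge0$ independent of $y$. By negative definiteness, the $\alpha_i$ are positive on each connected component of $\bigcup E_i$ that contains a horizontal curve. Also $\alpha_i\deg y\in\frac1p\ZZ$ and $c_i\ge\alpha_i\deg\mathfrak m$. In particular, $m_i\in\{1,2\}$ for every horizontal $E_i$.

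We claim that $\alpha_i\deg y\ge m_i/p$ for such $E_i$. This is clear if $m_i=1$. If $m_i=2$, then $E_i$ is the only horizontal exceptional curve and $n_i=1$. So $p\alpha_i(\deg y)^2=p(\mu_*f^*y)^2$, which is even by Lemma \ref{l:elem}(2). As $\deg y$ is a power of $p$, the positive integer $p\alpha_i\deg y$ is even, and the claim follows.

Taking $y$ in the support of $\mathfrak m$ gives $c_i\ge m_i/p$, hence $b_i\le m_i/p<1$. By \eqref{e:b}, $\deg\omega_{E_i}<0$. Thus $H^1(E^\nu,\cO_{E^\nu})=0$ and $H^1(B,\cO_B)=0$. So $B$ is a regular conic in odd characteristic over a separably closed field, that is, $B\simeq\PP^1_\ell$. The generic fiber of $f$ is a smooth conic, so (1) holds. Taking $y$ rational now gives (3).
\end{proof}

For later use, the equality $\mu^*\mu_*\Phi\cdot E_i=0$ reads
\begin{equation}\label{e:a}
\alpha_iw_i=n_i+\sum_{j\ne i}\alpha_j\,E_j\cdot E_i .
\end{equation}

\section{Nonnegativity in characteristic at least five}
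\begin{proposition}\label{p:five}
If $p\ge5$, then every regular surface $X$ with $K_X\equiv0$ has $\chi(\cO_X)\ge0$.
\end{proposition}
\begin{proof}
Suppose that $\chi(\cO_X)<0$, and apply Construction \ref{con:odd}.

In case (a), Theorem \ref{t:dp}(3) and \eqref{e:leray} give $H^1(Z,\cO_Z)=0$. So $|C|$ has a nonzero movable part, which $\epsilon$ does not contract. Since $\rho(T)=1$ and $-K_T\equiv\epsilon_*\Delta$, the class $-K_T$ is at least $p-1\ge4$ times the ample generator. This contradicts Theorem \ref{t:dp}(2).

In case (b), a horizontal $E_i$ has $(p-1)c_i\in\ZZ$ and $pc_i\in\ZZ$, so $c_i\in\ZZ$. Thus all horizontal coefficients of $\Delta$ are divisible by $p-1$. This is impossible, as $\Delta$ has degree $2$ on the generic fiber. So we are in case (c).

\smallskip\noindent\textbf{Step 1: The exceptional curves.}
Let $E=E_i$ be horizontal. Its degree $n_i\le2$ is divisible by $[k_E:\ell]$, so $k_E=\ell$ and $\deg\omega_E\ge-2$. Since $b_i\ge0$,
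\[
m_i/p\le\alpha_i\le c_i\le m_i/(p-1)<(m_i+1)/p .
\]
Hence $\alpha_i=c_i=b_i=m_i/p$. Now \eqref{e:a} and \eqref{e:b} give $p/m_i\le w_i\le2p/(p-m_i)$, so $p\le3m_i$. Therefore
\[
p=5,\qquad m_i=2,\qquad w_i=3 .
\]
In particular, $E\simeq\PP^1_\ell$ is a section and is the only horizontal exceptional curve.

The sums in \eqref{e:a} and \eqref{e:b} both equal $\frac15$. Each exceptional neighbor of $E$ has $\alpha_j\ge\frac15$. So there is exactly one neighbor $E'=E_j$, with $E\cdot E'=1$ and $\alpha_j=b_j=\frac15$. In particular, $k_{E'}=\ell$.

Applied to $E'$, equation \eqref{e:b} gives $\frac45w_j\le\frac85$. Equation \eqref{e:a} gives $w_j\ge2$, with equality only if $E$ is the sole exceptional neighbor of $E'$. Hence $E'\simeq\PP^1_\ell$, $E'^2=-2$, and $E\cup E'$ is the exceptional locus over a point $P\in Z$.

The equality $c_i=\alpha_i$ shows that $\deg\mathfrak m=1$ and that $\mu_*C_0$ avoids $P$. Thus
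\[
\Delta=4\Phi+2E+E'+\Delta',
\]
where $\Delta'\ge4C_0$ is vertical and disjoint from $E\cup E'$.

\smallskip\noindent\textbf{Step 2: The fibers.}
Consider a fiber that does not contain $E'$, and let $\Gamma$ be its component meeting $E$. Then $\Gamma\not\subset\Delta'$, so $K_{\tZ}\cdot\Gamma\le-2E\cdot\Gamma\le-2[k_\Gamma:\ell]$. Adjunction gives $\Gamma^2\ge0$, so the fiber is irreducible.

The fiber $\Phi_0$ containing $E'$ lies over a rational point, and $E'$ has multiplicity one in it. Let $G\ne E'$ be a component of $\Phi_0$ meeting $E'$. Then $G\not\subset\Delta'$, so
\[
K_{\tZ}\cdot G=-E'\cdot G-\Delta'\cdot G<0 .
\]
Hence $G$ is a $(-1)$-curve, with $E'\cdot G=[k_G:\ell]$ and $\Delta'\cdot G=0$. From $\Phi_0\cdot E'=0$ we get $\sum_G\operatorname{mult}_G(\Phi_0)\,[k_G:\ell]=2$. So $k_G=\ell$, and there are two possibilities.
\begin{itemize}
\item There are two such curves $G,G'$, each of multiplicity one. Then $(G+E'+G')^2\ge0$, so these three curves make up $\Phi_0$.
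\item There is one such curve $G$, of multiplicity two. From $\Phi_0\cdot G=0$, it meets exactly one further component $G_1$, and $G\cdot G_1=1$. Then $k_{G_1}=\ell$ and $G_1\not\subset\Delta'$. So $K_{\tZ}\cdot G_1\le0$ and $G_1^2\ge-2$. Hence $(E'+2G+G_1)^2\ge0$, which forces $\Phi_0=E'+2G+G_1$ and $G_1^2=-2$.
\end{itemize}
The only vertical curve disjoint from $E\cup E'$ is $G_1$, if it exists. Therefore $\Delta'=0$. Moreover, $G_1$ is not $\mu$-exceptional: otherwise it would have coefficient $\frac12\notin\frac15\ZZ$ in $\mu^*\mu_*G$. We conclude that $Z\setminus\{P\}$ is regular and $C\sim\mu_*\Phi$.

\smallskip\noindent\textbf{Step 3: A model on which the foliation is nonsingular.}
The surface $\tZ$ is smooth over $\ell$ along the smooth Cartier divisors $E$ and $E'$. Contracting $E'$ gives a surface $Z'$ with one ordinary double point. Let $\mathcal Z\to Z'$ be the associated regular stack, which is $[\mathbb A^2_\ell/\pm1]$ \'etale locally at that point. The stacky point lies on $E$, and on $\mathcal Z$
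\[
K_{\mathcal Z}\equiv-4\Phi-2E,\qquad\Phi\cdot E=1,\qquad E^2=-\tfrac52,\qquad\deg T_{E/\ell}=\tfrac32 .
\]
Lemma \ref{l:orb} and $\chi(\cO_{\tZ})=1$ give $N(\mathcal Z)=\frac{21}2$.

Let $\mathscr G\subset T_{\mathcal Z}$ be the saturated foliation that agrees generically with $T_{Z/X}$. On $\mathcal Z\setminus E=Z\setminus\{P\}$ it is isomorphic to $\cO(-\Phi)$, and it is a subbundle there by Lemma \ref{l:fol}. So $\mathscr G\simeq\cO_{\mathcal Z}(-\Phi-\gamma E)$ for an integer $\gamma$.

Let $X'$ be the quotient of $Z'$ by this foliation. The birational morphism $X'\to X$ contracts exactly the image of $E$. The pullback of $K_{X'}$ is
\[
K_{\mathcal Z}+4(\Phi+\gamma E)\equiv(4\gamma-2)E .
\]
Discrepancies over the regular surface $X$ are positive, so $\gamma\ge1$. Hence $\deg\mathscr G|_E=\frac52\gamma-1\ge\frac32$.

The map $\mathscr G|_E\to T_{\mathcal Z}|_E$ is nonzero because $\mathscr G$ is saturated. The quotient of $T_{\mathcal Z}|_E$ by its subbundle $T_{E/\ell}$ is an extension of a trivial bundle by $\cO_E(E)$. It receives no nonzero map from a line bundle of positive degree. Therefore $\gamma=1$ and $\mathscr G|_E=T_{E/\ell}$. In particular, $\mathscr G$ is a subbundle everywhere.

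\smallskip\noindent\textbf{Step 4: The Euler characteristic.}
Taking quotients by $\mathscr G$ on \'etale charts gives a regular stack $\mathcal X$ with coarse space $X'$. It has one stacky point $x$. The involution has an isolated fixed point there, so it acts by $-1$ on $\mathfrak m_x/\mathfrak m_x^2$.

Since $\mathscr G|_E=T_{E/\ell}$, a generator of $\mathscr G$ at the stacky point sends some element $u$ of the maximal ideal to a unit. Then $\cO_{\mathcal Z}=\cO_{\mathcal X}[u]$ on a chart, and so $\kappa(x)=\ell$.

For $D=\Phi+E$ we have $K_{\mathcal Z}\cdot D=-1$ and $D^2=-\frac12$. Computing over $k$, formula \eqref{e:chern} yields
\[
5N(\mathcal X)=[\ell:k]\left(\tfrac{21}2-12-6\right)=-\tfrac{15}2[\ell:k].
\]
The minimal resolution of $X'$ is birational to $X$. So Lemma \ref{l:orb} gives $12\chi(\cO_X)=N(\mathcal X)+\frac32[\ell:k]=0$, a contradiction.
\end{proof}

\section{Lower bounds in characteristics three and two}
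\subsection{Characteristic three}
\begin{lemma}\label{l:triple}
Let $p=3$, and let $\pi\colon Z\to X$ be an elementary extension of a regular surface with $K_X\equiv0$. Then
\[
\bchi(X)\ge\bchi(Z)-\frac5{24}\cdot\frac{K_Z^2}{e(Z)} .
\]
\end{lemma}
\begin{proof}
We compute over $k_X$. The sheaf $\mathscr E=\pi_*\cO_Z/\cO_X$ is locally free of rank two. Let $c_1,c_2$ be its Chern classes. Consider the cubic map $\mathscr E\to\det\mathscr E$, $z\mapsto z\wedge z^2$. At the generic point it sends $xa+ya^2$ to $(x^3-a^3y^3)\,a\wedge a^2$. So it is additive and defines a linear map $F^*\mathscr E\to\det\mathscr E$. This map is surjective wherever $\cO_Z=\cO_X[u]$, hence outside a finite set. Therefore
\[
0\le c_2(F^*\mathscr E^\vee\otimes\det\mathscr E)=9c_2-2c_1^2 .
\]
By duality, $\pi_*K_Z\equiv-2c_1$. Thus $K_Z\equiv-\frac23\pi^*c_1$ and $K_Z^2=\frac43c_1^2$. Riemann--Roch now gives
\[
\chi(\cO_Z)=3\chi(\cO_X)+\tfrac12c_1^2-c_2\le3\chi(\cO_X)+\tfrac5{18}c_1^2=3\chi(\cO_X)+\tfrac5{24}K_Z^2 .
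\]
Divide by $3e(X)$ and use \eqref{e:norm}.
\end{proof}

\begin{proposition}\label{p:three}
Let $p=3$, and let $X$ be a regular surface with $K_X\equiv0$ and $\chi(\cO_X)<0$. Then $\chi(\cO_X)=-\frac23e(X)$. In particular, $\chi(\cO_X)=-2\cdot3^m$ for some $m\ge0$.
\end{proposition}
\begin{proof}
We first show that $\bchi(X)>-1$, using Construction \ref{con:odd}. In cases (a) and (b), Lemmas \ref{l:triple} and \ref{l:ab} and \eqref{e:leray} give
\[
\bchi(X)\ge\bchi(T)-\tfrac5{24}K_T^2/e(T).
\]
In case (a), Theorem \ref{t:dp} bounds the right side from below as follows:
\begin{itemize}
\item by $1-\frac{15}8$, if $H^1(T,\cO_T)=0$ and $e(T)=1$;
\item by $-\frac58$, if $H^1(T,\cO_T)=0$ and $e(T)\ge3$;
\item by $-\frac13-\frac5{24}$, if $H^1(T,\cO_T)\ne0$.
\end{itemize}
In case (b), Lemma \ref{l:conic} bounds it from below by $-\frac23\bchi(T)\ge-\frac23$.

In case (c), Lemma \ref{l:c} gives $(\mu_*\Phi)^2=\sum n_i\alpha_i\ge\frac23$. Also $K_Z\cdot\mu_*\Phi=-2+\sum n_ib_i$ lies in $[-2,0]$. By the Hodge index theorem, $K_Z^2\le6$. Hence $\bchi(X)\ge1-\frac54$.

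By Lemma \ref{l:noether}, it follows that $\bchi(X)\in\{-\frac13,-\frac23\}$ for every $X$ as in the statement. It remains to see that $\chi(\cO_X)$ is even.

If $X$ were geometrically normal, the minimal resolution of $X_{\bar k}$ would be rational or crepant \cite[Proposition 3.1]{CWZ}, giving $\chi(\cO_X)\ge0$. If its Albanese morphism were nonconstant, then pulling back multiplication by powers of $2$ would give connected \'etale covers of arbitrarily large degree $d$. Such a cover has $\bchi=d\,\bchi(X)$, contradicting the bound just proved. So $X$ is geometrically non-normal with trivial Albanese morphism, and $3K_X\sim0$ by \cite[Theorem 1.1(C)]{CWZ}.

If $K_X\not\sim0$, then \cite[Proposition 6.1]{CWZ} provides a $\mu_3$-torsor over $X_{k(t)}$ that is a regular surface with constant field $k(t)$ and trivial canonical bundle. Its Euler characteristic is $3\chi(\cO_X)$. So we may assume that $\omega_X\simeq\cO_X$. Then the cup product is a nondegenerate skew-symmetric form on $H^1(X,\cO_X)$. Hence $\chi(\cO_X)=2-h^1(\cO_X)$ is even.
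\end{proof}

\subsection{Characteristic two}
In this subsection $p=2$. For a normal Gorenstein surface $S$, put
\[
\Theta(S)=\bigl(K_S^2-4\chi(\cO_S)\bigr)/e(S).
\]
Contracting a $(-1)$-curve on a regular surface increases $\Theta$.

\begin{lemma}\label{l:double}
Let $S$ be a regular surface with $-K_S$ nef, and let $Z\to S$ be an elementary extension. Then $Z$ has a regular birational model $S'$ such that $-K_{S'}$ is pseudo-effective and $\Theta(S')\ge\Theta(S)$.
\end{lemma}
\begin{proof}
Let $S_1\to S$ be a sequence of point blow-ups, and let $\pi_1\colon Z_1\to S_1$ be the normalization in $K(Z)$. Then $L_1=\pi_{1*}\cO_{Z_1}/\cO_{S_1}$ is invertible, and $Z_1$ is locally given by $z^2=h$. So $Z_1$ is Gorenstein with $K_{Z_1}=\pi_1^*(K_{S_1}-L_1)$. Riemann--Roch and \eqref{e:norm} give
\begin{equation}\label{e:theta}
\Theta(Z_1)=\bigl(K_{S_1}\cdot(K_{S_1}-L_1)-4\chi(\cO_S)\bigr)/e(S).
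\end{equation}
For $S_1=S$, the constant $a$ gives a nonzero section of $L_1$. Since $-K_S$ is nef, $\Theta(Z)\ge\Theta(S)$ and $-K_Z$ is pseudo-effective.

Suppose that $Z_1$ is not regular over $x\in S_1$. After subtracting a function from $z$, we have $h\in\mathfrak m_x^2$. Let $\sigma\colon S_2\to S_1$ be the blow-up of $x$, with exceptional curve $\Gamma=\{u=0\}$. Then $z/u$ is integral, so $L_2=\sigma^*L_1+j\Gamma$ with $j\ge1$. Thus
\[
K_{S_2}-L_2=\sigma^*(K_{S_1}-L_1)-(j-1)\Gamma .
\]
By \eqref{e:theta}, $\Theta(Z_2)\ge\Theta(Z_1)$. Moreover, $-K_{Z_2}$ is pseudo-effective if $-K_{Z_1}$ is.

We perform such blow-ups only under non-rational singularities. This process terminates. Indeed, fix a sequence of point blow-ups $S^*\to S$ whose normalization in $K(Z)$ dominates a resolution of $Z$. This normalization has rational singularities \cite[Proposition 1.2]{Lip}. So $S^*\to S_1$ is not an isomorphism over any of our centers, and it factors through each of our blow-ups.

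The final $Z_1$ has rational Gorenstein singularities. Its minimal resolution $S'$ is crepant and has the same $\Theta$.
\end{proof}

\begin{lemma}\label{l:wild}
If $T\to B$ is a Mori fiber space from a regular surface to a curve, then $\Theta(T)\le4$.
\end{lemma}
\begin{proof}
We claim that, for every regular curve $B$ and every subsheaf $\mathscr A\subset\Omega_B$,
\begin{equation}\label{e:sub}
\deg\mathscr A\le2\deg K_B+4e(B).
\end{equation}
If $\nu(B)=1$, then $B$ is smooth, of genus $q$ say, and $\Omega_B$ is an extension of $\omega_B$ by a trivial bundle. So $\deg\mathscr A\le\max\{0,2q-2\}\le4q$.

Otherwise, take an elementary extension $\pi\colon B'\to B$ with $\nu(B')<\nu(B)$. By \eqref{e:ek}, $\pi^*\mathscr A$ is an extension of a subsheaf of $\Omega_{B'}$ by a subsheaf of $\cO_{B'}(2C)$, where $C\ge0$. By induction,
\[
\deg\pi^*\mathscr A\le2\deg(K_{B'}+C)+4e(B')=2\deg\pi^*K_B+4e(B').
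\]
Together with \eqref{e:norm}, this proves \eqref{e:sub}.

By Lemma \ref{l:conic}, $K_{T/B}^2\le\deg\mathscr A$ for some subsheaf $\mathscr A\subset\Omega_B$, possibly zero. Hence
\[
K_T^2-4\chi(\cO_T)=K_{T/B}^2-2\deg K_B\le4e(B)\le4e(T),
\]
where the last inequality holds because $T\to B$ is flat.
\end{proof}

\begin{proposition}\label{p:two}
Let $p=2$, and let $X$ be a regular surface with $K_X\equiv0$. Then $\chi(\cO_X)\ge-\frac54e(X)$. If $\chi(\cO_X)<0$, then $-\chi(\cO_X)\in\{2^m,3\cdot2^m,5\cdot2^m\}$ for some $m\ge0$.
\end{proposition}
\begin{proof}
We show by induction on $\nu(S)$ that $\Theta(S)\le5$ for every regular surface $S$ that is $K$-trivial or is a del Pezzo surface of Picard number one.

Let $\nu(S)=1$. The $K$-trivial case is \eqref{e:base}. In the del Pezzo case, $S$ is birational to a smooth surface $W$ with $W_{\bar k}$ ruled. If $h^1(\cO_W)>0$, then $W$ maps onto a smooth curve of positive genus. The induced map from $S$ is a morphism, because exceptional curves of point blow-ups are projective lines. This contradicts $\rho(S)=1$. Hence $\chi(\cO_S)=1$, and $\Theta(S)\le9-4$ by Theorem \ref{t:dp}(1).

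Let $\nu(S)>1$. Lemma \ref{l:double} gives a regular $S'$ with $\nu(S')<\nu(S)$ and $\Theta(S)\le\Theta(S')$. If $K_{S'}\equiv0$, induction applies. Otherwise $K_{S'}$ is not pseudo-effective, so $S'$ contracts to a Mori fiber space $T$, with $\Theta(S')\le\Theta(T)$. Then $\Theta(T)\le5$ by induction or by Lemma \ref{l:wild}.

Finally, $\Theta(X)=-4\bchi(X)$ is an integer by Lemma \ref{l:noether}. So a negative $\chi(\cO_X)$ equals $-j\,e(X)/4$ with $1\le j\le5$, and $e(X)$ is a power of $2$.
\end{proof}

\section{Twisted covers and unboundedness}
From now on the ground field need not be separably closed. We consider the following condition on a surface $X$:
\begin{itemize}
\item[$(*)$] there is a finite surjective morphism $Y\to X$ from a normal surface such that $H^1(Y,\cO_Y)=0$ and $K(Y)^p\subset K(X)$.
\end{itemize}

\begin{proposition}\label{p:cover}
Let $X$ be a regular surface with $k_X=k$, $K_X\equiv0$ and $H^1(X,\cO_X)\ne0$ that satisfies $(*)$. Then there is a regular surface $X'$ with $k_{X'}=k(t)$ and $K_{X'}\equiv0$ that satisfies $(*)$, and
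\[
\chi(\cO_{X'})=p\,\chi(\cO_X),\qquad h^2(\cO_{X'})=h^2(\cO_X).
\]
\end{proposition}
\begin{proof}
Represent a nonzero class $\xi\in H^1(X,\cO_X)$ by a cocycle $g_{ij}$ on an affine cover. On $Y$ we have $g_{ij}=h_i-h_j$. The functions $f_i=h_i^p$ are regular on the corresponding open subsets of $X$, and $g_{ij}^p=f_i-f_j$.

Let $\mathbb A\to X$ be the affine line bundle with fiber coordinates $z_i=z_j+g_{ij}$. The functions $z_i^p-f_i$ glue to a morphism $t\colon\mathbb A\to\mathbb A^1_k$. Let $X'$ be its generic fiber. It is regular and integral, being a localization of $\mathbb A$. The map $\pi\colon X'\to X_{k(t)}$ is finite flat of degree $p$, with local equations
\[
z_i^p=f_i+t .
\]
These equations agree on overlaps, and so do the relative differentials $dz_i$. Thus adjunction gives $\omega_{X'}\simeq\pi^*\omega_{X_{k(t)}}$.

The degree in $z_i$ filters $\pi_*\cO_{X'}$ with $p$ trivial graded pieces. Suppose that a global function has degree $d$ with $0<d<p$. Its leading coefficient is a constant $\lambda\ne0$, and its next coefficients show that $d\lambda\xi=0$, a contradiction. So $k_{X'}=k(t)$.

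The filtration also gives $\chi(\cO_{X'})=p\chi(\cO_X)$, and shows that $\omega_{X'}$ has no sections if $\omega_X$ has none. Hence $h^2$ is unchanged.

Finally, put $Y'=Y\otimes_{k_Y}k_Y(t^{1/p})$. This surface is normal, and $H^1(Y',\cO_{Y'})=0$. The assignment $z_i\mapsto h_i+t^{1/p}$ defines a morphism $Y'\to X'$ as required in $(*)$.
\end{proof}

\section{Examples}
The derivation used below is the one behind Moret-Bailly families \cite{RS}. Tanaka \cite{Tan26} uses derivations of the same shape to construct irregular del Pezzo surfaces. Put $k_0=\overline{\mathbb F}_p$.

\begin{construction}\label{con:ex}
Let $Y$ be a smooth rational surface over $k_0$, and let $C$ be a divisor with $(p-1)C\sim-K_Y$. Let $g_1,\dots,g_r\in H^0(Y,C)$ be linearly independent and without common zero. Let $Q$ be the cokernel of
\[
g=(g_i)\colon\cO_Y(-C)\to V\otimes\cO_Y,\qquad V=k_0^r .
\]
Put $k=k_0(s_1,\dots,s_r)$, $c_i=s_i^{1/p}$ and $k_1=k_0(c_1,\dots,c_r)$. The vector $s=(s_i)$ defines a section $\bar s$ of $F^*Q$ over $Y_k$. Let $X$ be the closed subscheme of the total space of $Q_k$ defined by $F^*z=\bar s$, where $z$ is the tautological section. Where $g_1\ne0$, its equations are
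\[
z_j^p=s_j-(g_j/g_1)^ps_1\qquad(2\le j\le r).
\]
Solving for $s_2,\dots,s_r$ exhibits this chart as a localization of $\{g_1\ne0\}\times\mathbb A^r$. The other charts are similar. So $X$ is a regular surface, finite flat of degree $p^{r-1}$ over $Y_k$. By adjunction, $\omega_X$ is the pullback of
\begin{equation}\label{e:omega}
\omega_Y\otimes(\det Q)^{p-1}\simeq\cO_Y .
\end{equation}

The section $z=\bar c$ given by $c=(c_i)$ defines a morphism $Y_{k_1}\to X$ of degree $p$. Hence $(*)$ holds. The derivation $\delta=\sum g_i\,\partial/\partial c_i$ kills $k(Y)$ and the functions $z_j=c_j-(g_j/g_1)c_1$. So $X$ is the quotient of $Y_{k_1}$ by the subbundle $\cO(-C)\subset T_{Y_{k_1}}$ spanned by $\delta$.

By linear independence of the $g_i$, an element of $k_1$ killed by $\delta$ lies in $k$. Thus $k_X=k$ and $e(X)=p^{r-1}$. Formula \eqref{e:chern} gives
\begin{equation}\label{e:ex}
12\chi(\cO_X)=p^{r-1}\bigl(12-(p-1)(2p-1)C^2\bigr).
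\end{equation}

Now let $\mu_p$ act on $Y$ and linearly on $V$, preserving the image of $g$. It acts trivially on $F^*V$, so it preserves $X$. Suppose that it fixes no geometric point of $X$. Then $X\to X/\mu_p$ is a torsor, and $X/\mu_p$ is a regular $K$-trivial surface with constant field $k$. It satisfies $(*)$, because $K(Y_{k_1})^p=k\cdot k_0(Y)^p$ consists of invariants.

The direct image of $\cO_X$ is a sum of $p$ torsion line bundles, so $\chi(\cO_{X/\mu_p})=\chi(\cO_X)/p$. By \cite[Lemma 7.1]{CWZ}, $\omega_{X/\mu_p}$ is trivial if and only if $\mu_p$ acts trivially on $H^0(X,\omega_X)$. The description \eqref{e:omega} is equivariant. Hence twisting $V$ by a character $\lambda$ multiplies the character of $H^0(X,\omega_X)$ by $\lambda^{(p-1)(r-1)}$.
\end{construction}

\begin{example}[$p=2$ and $\chi=-1,-3,-5$]\label{ex:two}
Let $Y$ be a smooth del Pezzo surface of degree $d\in\{5,7,9\}$, let $C=-K_Y$, and take the $g_i$ general. By \eqref{e:ex}, $\chi(\cO_X)=2^{r-3}(4-d)$.

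For $r=3$ we obtain $\chi(\cO_X)=-1,-3,-5$ with $\omega_X$ trivial and $e(X)=4$. The case $Y=\PP^2$ attains the bound of Theorem \ref{t:bound}.

For $r=4$, let $\mu_2$ act trivially on $Y$ and by scalars on $V$. A fixed geometric point has $z=0$, which means that $(c_1:\dots:c_4)$ lies in the image of $g\colon Y\to\PP^3$. This is impossible, as the $c_i$ are algebraically independent over $k_0$. The character on $H^0(X,\omega_X)$ is nontrivial because $r-1$ is odd. So $X/\mu_2$ has $\chi(\cO)=-1,-3,-5$ and nontrivial canonical bundle.
\end{example}

\begin{example}[$p=3$ and $\chi=-2$]\label{ex:three}
Let $Y=\PP^1\times\PP^1$, let $C$ have bidegree $(1,1)$, and take
\[
g=(x_0y_0,\ x_0y_1+x_1y_0,\ x_1y_1).
\]
Then $\chi(\cO_X)=-6$ and $e(X)=9$, which attains the bound of Theorem \ref{t:bound}.

The map $g$ is $\mathrm{SL}_2$-equivariant for $V=\operatorname{Sym}^2k_0^2$. Let $\mu_3$ act through the diagonal torus of $\mathrm{SL}_2$, and twist $V$ by a character $\lambda$. The three coordinate lines of $V$ then have three distinct weights.

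Suppose that the geometric point $\bar c$ of $X$ over $y\in Y(\bar k)$ is fixed. Then $g(y)$ is a weight vector, and $c$ is the sum of an invariant vector and a multiple of $g(y)$. This is impossible, since all three coordinates of $c$ are nonzero. Hence $X/\mu_3$ has $\chi(\cO)=-2$.

As $\mathrm{SL}_2$ has no nontrivial characters, $\mu_3$ acts on $H^0(X,\omega_X)$ by $\lambda^4=\lambda$. So the canonical bundle of $X/\mu_3$ is trivial for $\lambda=1$ and nontrivial otherwise.
\end{example}

\begin{example}[$p=2$ and $\chi=-1$ over $k_0(t)$]\label{ex:curve}
Put $k=k_0(t)$ and $c=t^{1/2}$. Let $Y=\PP^1\times\PP^1$ over $k_0(c)$, with affine coordinates $x,y$. Choose forms $g,u,v$ over $k_0$, of bidegrees $(1,1)$, $(2,1)$, $(1,2)$, with no common zero. Then
\[
\delta=g^2\,\partial_c+u^2\,\partial_x+v^2\,\partial_y
\]
spans a subbundle $\cO_Y(-2,-2)\subset T_Y$. Its coefficients are squares, so $\delta^2=0$. By Lemma \ref{l:fol}, the quotient $X$ is regular with $K_X\equiv0$. Its constant field is $k$, because $\delta(c)\ne0$. Formula \eqref{e:chern} gives $12\chi(\cO_X)=12-24$, so $\chi(\cO_X)=-1$.
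\end{example}

\begin{proposition}\label{p:exist}
Every value listed in Theorem \ref{t:main}{\rm(B)} and {\rm(C)} occurs, both with trivial and with nontrivial canonical bundle.
\end{proposition}
\begin{proof}
Examples \ref{ex:two} and \ref{ex:three} give the case $m=0$, and they satisfy $(*)$. A surface with $\chi(\cO)<0$ has $H^1(\cO)\ne0$, so Proposition \ref{p:cover} can be applied $m$ times.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:table}]
We may assume that $K_X\equiv0$. Then $h^2(\cO_X)$ is $1$ if $\omega_X$ is trivial and $0$ otherwise, and $h^1(\cO_X)=1+h^2(\cO_X)-\chi(\cO_X)$. The pairs with $\chi(\cO_X)<0$ are therefore given by Theorem \ref{t:main}.

If $\chi(\cO_X)\ge0$, only the five pairs in the first item of the corollary are possible. For odd $p$, the pair $(1,1)$ is excluded by the nondegenerate skew-symmetric form on $H^1(X,\cO_X)$. All remaining pairs occur for smooth surfaces \cite{BM}.
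\end{proof}

\end{document}
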